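\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\xn}{\mathbf{x}}
\newcommand{\an}{\mathbf{a}}
\newcommand{\bn}{\mathbf{b}}
\newcommand{\cn}{\mathbf{c}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tab}{\mathcal{T}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\nls}{_{n,\lambda,s}}
\DeclareMathOperator{\cc}{cc}
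\DeclareMathOperator{\ctype}{ctype}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Hom}{Hom}

\title{Higher Specht bases for the Garsia--Procesi\\ and $\Delta$-Springer modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We refine the Carlsson--Chou descent basis of the Garsia--Procesi module $R_\lambda$ to a basis that displays its decomposition into irreducible representations. We do this for every $\lambda$, and more generally for every $\Delta$-Springer module $R\nls$. This proves in full the higher Specht basis conjecture of Chou and Hanada, which for $R_\lambda$ was known for hooks and for shapes with at most three rows. The result follows from a statement over $\Z$: the ring $R\nls$ has an explicit basis of row-symmetrized monomials, which filters it by dual Specht modules. We compute the determinant relating the two bases, and so find exactly the coefficient rings over which the normalized higher Specht polynomials are a basis.
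\end{abstract}

\section{Introduction}

The symmetric group $\Sym_n$ acts on $\Z[\xn]=\Z[x_1,\dots,x_n]$, and hence on the coinvariant algebra
\[R_n=\Z[\xn]/(e_1,\dots,e_n),\]
which is the integral cohomology ring of the flag variety. Two of its bases concern us. The descent basis of Garsia and Stanton \cite{GS} consists of the monomials $\xn^\an$ for which $\an$ is a \emph{descent word}. This means that for every positive letter $i$ occurring in $\an$, some $i-1$ stands to the left of some $i$. The second is a basis of $R_n\otimes\Q$ due to Ariki, Terasoma and Yamada \cite{ATY}. It consists of the \emph{higher Specht polynomials}
\[F_T^S=\sum_{\tau\in\Col(T)}\ \sum_{\sigma\in\Row(T)}\sgn(\tau)\,\tau\sigma\cdot\xn_T^{\cc(S)},
\qquad \xn_T^U=\prod_{\text{cells }y}x_{T(y)}^{U(y)},\]
where $S,T$ are standard tableaux of the same shape and $\cc(S)$ is the tableau of cocharge labels of $S$. For fixed $S$ these polynomials transform exactly as the classical Specht polynomials do. A basis that is a union of such families is called a \emph{higher Specht basis}.

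For $\lambda\vdash n$, the cohomology of the Springer fiber of type $\lambda$ is a quotient $R_\lambda$ of $R_n$, the Garsia--Procesi module \cite{DP,Tan,GP}. Carlsson and Chou \cite{CC} proved that the shuffles of descent words of lengths $\lambda'_1,\lambda'_2,\dots$ index a monomial basis of $R_\lambda\otimes \Q$. Hanada \cite{Han} described the same basis using the catabolizability type, a partition $\ctype(S)$ attached to each standard tableau. Chou and Hanada \cite{CH} extended it to Griffin's $\Delta$-Springer modules $R\nls$ \cite{Gri}, which are defined for $\lambda\vdash k\le n$ and $s\ge\ell(\lambda)$. These include $R_\lambda$, when $k=n$, and the rings $R_{n,k}$ of \cite{HRS}, when $\lambda=(1^k)$ and $s=k$.

Less has been known about higher Specht bases. Gillespie and Rhoades \cite{GR} constructed one for $R_{n,k}$ and proposed one for $R_\lambda$, which they verified for two rows. Chou and Hanada disproved that proposal in general. They conjectured instead \cite[Conjecture E]{CH} that a higher Specht basis of $R\nls\otimes\Q$ is given by
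\begin{equation}\label{eq:CH}
\mathcal C\nls=\Big\{F_T^S\,e_1^{i_1}\cdots e_{n-k}^{i_{n-k}}\ :\ \ctype(S|_k)\trianglerighteq\lambda,\ \ \des(S)+\textstyle\sum_j i_j<s\Big\}.
\end{equation}
Here $S|_k$ is the part of $S$ containing $1,\dots,k$. They proved this for $s=\ell(\lambda)=2$. Recently Chou, Gillespie and Hanada \cite{CGH} proved it for $R_\lambda$ when $\lambda$ is a hook or has at most three rows. Our first theorem removes all restrictions.

\begin{thma}
For all $n,\lambda,s$, the set $\mathcal C\nls$ is a higher Specht basis of $R\nls\otimes\Q$. In particular, for every $\lambda\vdash n$, the polynomials $F_T^S$ with $\ctype(S)\trianglerighteq\lambda$ form a basis of $R_\lambda\otimes\Q$.
\end{thma}

The second theorem describes the situation over $\Z$. Let $\Tab\nls$ be the set of semistandard tableaux whose reversed reading word is an exponent of the descent basis of $R\nls$, and let $c_\nu$ be the number of them of shape $\nu$. Let $m_T^U$ be the sum of the distinct monomials in the $\Row(T)$-orbit of $\xn_T^U$. Finally, let $d_\nu$ be the Gram determinant of the integral Specht module $\Sp^\nu$.

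\begin{thmb}
Let $U$ range over $\Tab\nls$, and $T$ over the standard tableaux of the same shape as $U$.
\begin{enumerate}
\item The polynomials $m_T^U$ form a $\Z$-basis of $R\nls$. Ordered by shape, they define a filtration by $\Z\Sym_n$-submodules in which the layer of shape $\nu$ is a direct sum of $c_\nu$ copies of $\Hom(\Sp^\nu,\Z)$.
\item The normalized higher Specht polynomials $\sum_{\tau\in\Col(T)}\sgn(\tau)\,\tau\, m_T^U$ span a subgroup of index $\prod_\nu d_\nu^{\,c_\nu}$. They are a basis of $R\nls\otimes K$, for a commutative ring $K$, if and only if $d_\nu$ is a unit in $K$ whenever $c_\nu>0$. This holds in particular if $n!$ is a unit.
\end{enumerate}
\end{thmb}

Earlier proofs had to show that particular higher Specht polynomials survive in the quotient. We prove instead that they span it. For this one wants to rewrite a row-symmetrized monomial outside the descent basis in terms of smaller ones. Symmetrizing an arbitrary relation does not achieve this, because it can make the lower terms larger. We get the necessary relations by counting, which shows that the descent basis restricts to a basis of the invariants of every Young subgroup. These relations and the Garnir relations then turn out to be triangular for the same order.

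\subsection{Relationship with earlier work}

The argument of Section \ref{sec:indep} is that of Carlsson and Chou \cite{CC}, extended in \cite{CH}, and is rephrased here so as to work over $\Z$. The count in Section \ref{sec:count} can also be extracted from \cite{CC,Han,CH}. We give a short direct proof which needs neither the Compositional Shuffle Theorem nor Lascoux's catabolism formula. Its alternation of a rotation with Demazure operators is modeled on the work of Blasiak, Morse and Pun \cite{BMP}.

For the polynomial ring itself, the $m_T^U$ are Murphy's semistandard basis of permutation modules \cite{Mur}. Higher Specht polynomials indexed by semistandard tableaux appear in \cite{Gil,Zem}, and the normalization we use is Zemel's. For $R_\lambda$, Blasiak \cite{Bla} used the canonical basis of the affine Hecke algebra to obtain a filtration by cells labeled by catabolizable tableaux. Part 1 of Theorem B is an explicit counterpart of that result, valid for all $R\nls$.

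We do not obtain a basis of the Garsia--Haiman modules, the problem that motivated \cite{CC}. See \cite{Cho} for their top-degree components.

\section{Preliminaries}

\subsection{Combinatorial notations}\label{sec:notation}

Words have letters in $\N=\{0,1,\dots\}$, and $\an|_A$ is the subword of $\an$ in the positions $A\subset[n]$. A weak composition $\gamma$ of $n$ cuts $[n]$ into consecutive \emph{segments}, which are the orbits of the subgroup $\Sym_\gamma$. Any conjugate of $\Sym_\gamma$ is called a Young subgroup of type $\gamma$. A word is \emph{$\gamma$-sorted} if it weakly decreases on each segment, and $E^\gamma$ denotes the set of $\gamma$-sorted words in a set $E$. For a $\gamma$-sorted word $\an$, let $m^\gamma_\an$ be the sum of the distinct monomials in the $\Sym_\gamma$-orbit of $\xn^\an$. These sums are a basis of $\Z[\xn]^{\Sym_\gamma}$.

Diagrams are in English notation. A \emph{filling} has entries in $\N$, and is \emph{row-sorted} if its rows weakly increase. Semistandard tableaux may contain $0$. A \emph{numbering} $T$ contains each of $1,\dots,n$ once, and has row and column groups $\Row(T)$ and $\Col(T)$. The word $w(U)$ of a filling lists the rows from top to bottom, each from right to left, so it is the usual reading word reversed. Let $T_\nu$ be the numbering of shape $\nu$ with $w(T_\nu)=12\cdots n$. Then $\Row(T_\nu)=\Sym_\nu$, and $w$ is a bijection from row-sorted fillings of shape $\nu$ to $\nu$-sorted words. We abbreviate
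\[m^U=m^U_{T_\nu}=m^\nu_{w(U)}.\]

A \emph{descent} of a standard tableau $S$ is an entry $r$ such that $r+1$ is in a lower row, and $\des(S)$ is the number of descents. The tableau $\cc(S)$ is obtained by replacing each entry $r$ by the number of descents smaller than $r$. For $\ii\in\N^n$, let $U(S,\ii)$ be obtained from $\cc(S)$ by adding $i_j$, for each $j$, to the cells holding the $j$ largest entries of $S$. A filling is semistandard with standardization $S$ exactly when its entries, taken in the order given by $S$, increase weakly, and do so strictly at the descents. Hence every semistandard tableau equals $U(S,\ii)$ for a unique pair $(S,\ii)$, and $S$ is its standardization.

\subsection{Knuth equivalence and symmetric functions}

We write $s_\nu,h_\nu$ for the Schur and complete symmetric functions, and $K_{\nu\gamma}$ for the Kostka numbers. Call two words \emph{equivalent} if their reversals are Knuth equivalent. This relation is generated by the following moves on three adjacent letters:
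\begin{equation}\label{eq:knuth}
yxz\leftrightarrow yzx\quad(x\le y<z),\qquad xzy\leftrightarrow zxy\quad(x<y\le z).
\end{equation}
By the RSK correspondence \cite{Ful}, each class contains $w(U)$ for exactly one semistandard tableau $U$. If $U$ has shape $\nu$, then its class contains $K_{\nu\gamma}$ words that are $\gamma$-sorted, and $K_{\nu'\gamma}$ words that strictly increase on each segment of $\gamma$. So if $E$ is a finite union of classes, then for every $N$,
\begin{equation}\label{eq:rsk}
\sum_{\gamma\in\N^N}|E^\gamma|\,z^\gamma=\sum_{U:\,w(U)\in E}s_{\sh(U)}(z_1,\dots,z_N).
\end{equation}
In particular the left side is symmetric.

\subsection{Specht modules}

We follow James \cite{Jam}. Let $M^\nu$ be the free $\Z$-module on the tabloids $\{T\}$ of shape $\nu$, with the bilinear form that makes them orthonormal. The polytabloids
\[v_T=\sum_{\tau\in\Col(T)}\sgn(\tau)\{\tau T\}\]
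span the Specht module $\Sp^\nu$, and those with $T$ standard are a $\Z$-basis. For standard $T,T'$ the matrix $\langle\{T'\},v_T\rangle$ is unitriangular \cite[\S8]{Jam}. Put $d_\nu=\det\langle v_{T'},v_T\rangle$, again over standard tableaux. This is a positive integer with no prime factor greater than $n$ \cite[\S11]{Jam}. An explicit formula for it is given in \cite{JM}.

Order the partitions of $n$ lexicographically. For a $\Z\Sym_n$-module $V$, let $V_{\ge\nu}$ be the span of the elements that are fixed by some Young subgroup whose type is a partition $\kappa\ge\nu$. Define $V_{>\nu}$ in the same way. These are submodules, homomorphisms respect them, and $V_{\ge(1^n)}=V$. We will use the following observation twice.
\begin{quote}
$(*)$ Let $T$ be a numbering of shape $\nu$, and let $C$ be a set of more than $\nu_i$ entries taken from rows $i$ and $i+1$. If $v\in V$ is fixed by all permutations of $C$ and of each of the first $i-1$ rows, then $v\in V_{>\nu}$.
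\end{quote}
Indeed, let $r\le i$ be minimal with $\nu_r<|C|$. The type of the group in question begins with $\nu_1,\dots,\nu_{r-1},|C|$. The next lemma is classical.

\begin{lem}\label{lem:dual}
The quotient $\overline M^\nu=M^\nu/(M^\nu)_{>\nu}$ has the standard tabloids as a $\Z$-basis and is isomorphic to $\Hom(\Sp^\nu,\Z)$. The matrix expressing the standard polytabloids in this basis has determinant $d_\nu$.
\end{lem}

\begin{proof}
Let $T$ be a row-sorted numbering with $T(i,j)>T(i+1,j)$. Let $C$ consist of the entries of row $i$ in columns $\ge j$ and the entries of row $i+1$ in columns $\le j$. By $(*)$, the sum of the orbit of $\{T\}$ under permutations of $C$ vanishes in $\overline M^\nu$. The other tabloids in that orbit have the same first $i-1$ rows, and a smaller sum in row $i$. By induction on the vector of row sums, the standard tabloids span $\overline M^\nu$.

If $\kappa>\nu$, then $\nu$ does not dominate $\kappa$, so any Young subgroup of type $\kappa$ contains a transposition from $\Col(T)$. That transposition negates $v_T$. Hence $(M^\nu)_{>\nu}$ is orthogonal to $\Sp^\nu$, and the form gives a map $\overline M^\nu\to\Hom(\Sp^\nu,\Z)$. By unitriangularity it carries the standard tabloids to a basis, so it is an isomorphism. The last claim follows by pairing with the standard polytabloids.
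\end{proof}

\subsection{The descent basis}

Let $\sort(\an)$ be the weakly decreasing rearrangement of $\an$. In the \emph{descent order}, $\an<\bn$ means that $\sort(\an)<_{lex}\sort(\bn)$, or that these agree and $\an<_{lex}\bn$. Each word has finitely many predecessors, so we may induct on this order. Leading terms always refer to it. For example, $m^\gamma_\an$ has leading term $\xn^\an$.

If $[n]$ is partitioned into sets $A_j$, then
\begin{equation}\label{eq:restrict}
\an|_{A_j}\le\bn|_{A_j}\text{ for all }j\quad\Longrightarrow\quad\an\le\bn.
\end{equation}
To see this, note that comparing sorted words amounts to comparing the multiplicities of the letters from the top down, and multiplicities add over the $A_j$. If all the sorted subwords agree, look at the first position where $\an$ and $\bn$ differ.

Define the \emph{height} of position $p$ in $\an$ to be $a_p+1-\frac p{n+1}$. Thus larger letters are higher, and among equal letters the leftmost is the highest. Let $\phi_j(\an)$ be obtained by adding $1$ to the letters in the $j$ highest positions. This does not change the order of the heights.

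\begin{lem}\label{lem:ej}
If $f$ has leading term $\xn^\an$, then $e_jf$ has leading term $\xn^{\phi_j(\an)}$.
\end{lem}

\begin{proof}
The terms of $e_j\xn^\an$ correspond to the $j$-element sets of positions. Trading a position for a higher one increases the term, so the leading term is $\xn^{\phi_j(\an)}$. It remains to show that $\bn<\an$ implies $\phi_j(\bn)<\phi_j(\an)$. Since $\phi_j$ adds $1$ to the first $j$ letters of the sorted word, this is clear if $\sort(\bn)\ne\sort(\an)$.

Otherwise there are $v$ and $r$ such that, in both words, $\phi_j$ raises the letters greater than $v$ and the first $r$ copies of $v$. Let $p$ be the first position where the words differ, so that $b_p<a_p$. The images agree before $p$. If $b_p$ is raised, then $a_p>v$ is raised too. So the inequality at $p$ persists.
\end{proof}

The following is due to Garsia and Stanton \cite{GS} and Allen \cite{All}.

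\begin{lem}\label{lem:GS}
The descent monomials are a $\Z$-basis of $R_n$. In $R_n$, each monomial $\xn^\bn$ is an integer combination of descent monomials $\xn^\an$ with $\an\le\bn$.
\end{lem}

\begin{proof}
Suppose that $i\ge1$ occurs in $\bn$ and no $i-1$ is to the left of an $i$. Subtract $1$ from each letter $\ge i$, and call the result $\cn$. If there are $j$ such letters, then $\bn=\phi_j(\cn)$. So $e_j\xn^\cn$ has leading term $\xn^\bn$, and the second claim follows by induction. The first follows because there are $n!$ descent words and $R_n$ is free of rank $n!$.
\end{proof}

\subsection{The Garsia--Procesi and $\Delta$-Springer modules}

Let $\lambda\vdash k\le n$, and let $s\ge\ell(\lambda)$ be positive. Then $R\nls=\Z[\xn]/I\nls$, where $I\nls$ is generated by $x_1^s,\dots,x_n^s$ and the partial elementary symmetric polynomials
\[e_d(x_p:p\in J),\qquad J\subset[n],\quad d>|J|-\sum_{j>n-|J|}\lambda'_j.\]
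For $k=n$ this is Tanisaki's presentation of $R_\lambda$. In general it is the integral cohomology ring of a $\Delta$-Springer variety \cite{GLW}. We use only the following facts about it.

\begin{thm}[{\cite[\S3]{Gri}, \cite[\S2]{GLW}}]\label{thm:griffin}
The ring $R\nls$ is a free $\Z$-module. As an ungraded representation, $R\nls\otimes\Q$ is the permutation module on ordered set partitions $(B_1|\cdots|B_s)$ of $[n]$ with $|B_i|\ge\lambda_i$, where empty blocks are allowed. Its Frobenius character is therefore
\[H\nls=\sum_{\alpha}h_{\alpha_1}\cdots h_{\alpha_s},\]
summed over $\alpha\in\N^s$ with $|\alpha|=n$ and $\alpha_i\ge\lambda_i$ for all $i$.
\end{thm}

In particular, the rank of the $\Sym_\gamma$-invariants of $R\nls$ is the coefficient of $z^\gamma$ in $H\nls$.

\section{Higher Specht basis for the $\Delta$-Springer module}

We drop the subscripts $n,\lambda,s$ when they are fixed.

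\subsection{Description of the basis}

\begin{defn}
A \emph{$\lambda$-coloring} of a word $\an$ is a choice of disjoint sets of positions $A_1,\dots,A_{\lambda_1}$, with $|A_j|=\lambda'_j$, such that every $\an|_{A_j}$ is a descent word. The positions in $A_j$ have color $j$, and the remaining ones are uncolored. Let $\D=\D\nls$ be the set of words of length $n$ that have all letters less than $s$ and admit a $\lambda$-coloring. Let $\Tab=\Tab\nls$ be the set of semistandard tableaux $U$ with $w(U)\in\D$.
\end{defn}

The set $\D$ is the indexing set of \cite{CH}. For $k=n$ it is the set called $\D_{\lambda'}$ in \cite{CC}. To prove both of our theorems at once, we allow some freedom in the choice of polynomials.

\begin{defn}
An \emph{admissible family} assigns to each $U\in\Tab$, of shape $\nu$, a homogeneous polynomial $g^U\in\Z[\xn]^{\Sym_\nu}$ with leading term $\xn^{w(U)}$. For a numbering $T=\sigma T_\nu$ we then put
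\[g_T^U=\sigma g^U,\qquad f_T^U=\sum_{\tau\in\Col(T)}\sgn(\tau)\,\tau g_T^U.\]
\end{defn}

Equivalently, there is a homomorphism $\theta_U:M^\nu\to R$ sending $\{T\}$ to $g_T^U$ and $v_T$ to $f_T^U$. The basic example is $g^U=m^U$, which gives $g^U_T=m^U_T$.

\begin{thm}\label{thm:main}
Fix an admissible family. Let $U$ range over $\Tab$, and $T$ over the standard tableaux of the same shape.
\begin{enumerate}
\item The $g_T^U$ are a $\Z$-basis of $R$. The maps $\theta_U$ for $U$ of shape $\nu$ induce an isomorphism
\[(\overline M^\nu)^{\oplus c_\nu}\cong R_{\ge\nu}/R_{>\nu},\qquad\text{and}\quad c_\nu=\langle H\nls,s_\nu\rangle.\]
\item The matrix expressing the $f_T^U$ in this basis has determinant $\prod_\nu d_\nu^{\,c_\nu}$. In particular, the $f_T^U$ are a higher Specht basis of $R\otimes\Q$.
\end{enumerate}
\end{thm}

\begin{example}
Let $n=4$ and $\lambda=(2,1,1)$. Then $\D$ consists of twelve words, which fall into five equivalence classes:
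\[\{0000\},\quad\{0001,0010,0100\},\quad\{1001,1010,0110\},\]
\[\{0011,0101\},\quad\{0012,0102,0120\}.\]
The corresponding elements of $\Tab$ are
\ytableausetup{smalltableaux,centertableaux}
\[\ytableaushort{0000}\qquad\ytableaushort{000,1}\qquad\ytableaushort{001,1}\qquad\ytableaushort{00,11}\qquad\ytableaushort{00,1,2}\]
Take $g^U=m^U$, let $U$ be the third tableau, and let $T$ have $4$ in its second row. Then
\[m_T^U=(x_1+x_2+x_3)x_4,\qquad f_T^U=(x_2+x_3)(x_4-x_1).\]
We have $d_{(4)}=1$, $d_{(3,1)}=4$, $d_{(2,2)}=12$ and $d_{(2,1,1)}=128$. So the twelve polynomials $f_T^U$ span a subgroup of index $2^{13}\cdot3$, and they are a basis over a field exactly when its characteristic is not $2$ or $3$.
\end{example}

\subsection{Proof of linear independence}\label{sec:indep}

The independence of the descent monomials is needed in the following triangular form.

\begin{prop}\label{prop:functional}
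For each $\an\in\D$ there is a $\Z$-linear map $\xi_\an:R\to\Z$ such that $\xi_\an(\xn^\an)=1$, and $\xi_\an(\xn^\bn)=0$ for all words $\bn<\an$.
\end{prop}

\begin{proof}
Choose a $\lambda$-coloring of $\an$, and let $A_0$ be the set of uncolored positions. Consider the quotient of $\Z[\xn]$ given by
\[Q=\bigotimes_{j=1}^{\lambda_1}R_{\lambda'_j}\ \otimes\ \bigotimes_{p\in A_0}\Z[x_p]/(x_p^s),\]
where the $j$th coinvariant algebra is in the variables indexed by $A_j$, taken in order.

We check that $I$ maps to zero. In the $j$th factor we have $\prod_{p\in A_j}(t-x_p)=t^{\lambda'_j}$. Putting $t=x_p$ and using $\lambda'_j\le s$ gives $x_p^s=0$. Next, for $J\subset[n]$, the polynomial $\prod_{p\in J}(1+tx_p)\in Q[t]$ is unchanged if we delete the factors belonging to those $A_j$, $j\ge1$, that are contained in $J$. At most $n-|J|$ of these sets fail to lie in $J$. So the degree in $t$ is at most $|J|-\sum_{j>n-|J|}\lambda'_j$, and the remaining generators of $I$ vanish in $Q$.

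By Lemma \ref{lem:GS}, $Q$ has a basis consisting of products of descent monomials and powers $x_p^r$ with $r<s$. One member of this basis is $\xn^\an$. Let $\xi_\an$ extract its coefficient. If $\xi_\an(\xn^\bn)\ne0$, then $\bn|_{A_0}=\an|_{A_0}$, and $\bn|_{A_j}\ge\an|_{A_j}$ for $j\ge1$ by the same lemma. Hence $\bn\ge\an$ by \eqref{eq:restrict}.
\end{proof}

\subsection{Proof of the dimension count}\label{sec:count}

We need two lemmas about descent words.

\begin{lem}\label{lem:closed}
The set $\D$ is a union of equivalence classes.
\end{lem}

\begin{proof}
Apply a move \eqref{eq:knuth} to a word with a $\lambda$-coloring. The move exchanges two adjacent letters $x<z$, and we first let them carry their colors along. Being a descent word depends only on which letters occur and on the relative order of letters differing by one. So the new coloring is valid unless $z=x+1$, the two letters have the same color $j$, and the move changes $xz$ into $zx$. In that case the move is
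\[x\,\underline{x\,z}\to x\,z\,x\qquad\text{or}\qquad\underline{x\,z}\,z\to z\,x\,z,\]
where the exchanged letters are underlined. If the remaining letter also has color $j$, then an $x$ of that color still precedes a $z$ of that color, and the coloring is valid. If it does not, give color $j$ to the adjacent pair $xz$ in the new word, and give the status of the old remaining letter to the new one. Then every colored subword is unchanged.
\end{proof}

If $\cn$ has only positive letters, let $\cn^-$ be the result of subtracting $1$ from each of them.

\begin{lem}\label{lem:rotate}
Let $\bn$ be weakly decreasing and let $\cn$ have only positive letters. Then $\bn0\cn$ is a descent word if and only if $\cn^-\bn$ is one.
\end{lem}

\begin{proof}
Call a letter $i-1$ standing to the left of a letter $i$ an \emph{$i$-pair}. Since $\bn0$ is weakly decreasing, a pair in $\bn0\cn$ ends in $\cn$, and a pair in $\cn^-\bn$ starts in $\cn^-$.

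Suppose that $\bn0\cn$ is a descent word, and that $i\ge1$ occurs in $\cn^-\bn$. If $i$ occurs in $\bn$, then it also occurs in $\cn$, so $i-1$ occurs in $\cn^-$ and we have an $i$-pair. If not, then $i+1$ occurs in $\cn$. Any $(i+1)$-pair of $\bn0\cn$ then lies within $\cn$, and gives an $i$-pair in $\cn^-$.

Conversely, suppose that $\cn^-\bn$ is a descent word, and that $i\ge1$ occurs in $\bn0\cn$. Then $i$ occurs in $\cn$, because an $i$ in $\bn$ forces an $i-1$ in $\cn^-$. If $i-1$ occurs in $\bn0$, we have an $i$-pair. If not, then $i\ge2$ and $i-1$ occurs in $\cn^-$. Any $(i-1)$-pair of $\cn^-\bn$ then lies within $\cn^-$, and gives an $i$-pair in $\cn$.
\end{proof}

\begin{prop}\label{prop:count}
We have $\sum_{U\in\Tab}s_{\sh(U)}=H\nls$. Equivalently, $|\D^\gamma|$ is the rank of $R^{\Sym_\gamma}$ for every $\gamma$.
\end{prop}

\begin{proof}
The two statements are equivalent by Lemma \ref{lem:closed} and \eqref{eq:rsk}. Fix $N\ge1$, and let
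\[G\nls=\sum_{\gamma\in\N^N}|\D^\gamma\nls|\,z^\gamma,\]
which is symmetric in $z_1,\dots,z_N$. The definitions of $\D\nls$ and $H\nls$ also make sense for $s=0$ and for $n<|\lambda|$, and we allow those cases here. When $s=0$, both $G$ and $H$ equal $1$ for $n=0$ and vanish otherwise. So it suffices to prove, for $s\ge1$, that
\begin{equation}\label{eq:recursion}
G\nls=\sum_{m=\lambda_1}^{n}h_m\,G_{n-m,\hat\lambda,s-1},\qquad\hat\lambda=(\lambda_2,\lambda_3,\dots).
\end{equation}

The polynomial $G\nls$ counts the tuples $(\bn_1,\dots,\bn_N)$ of weakly decreasing words with $\bn_1\cdots\bn_N\in\D$, where each letter of $\bn_j$ has weight $z_j$. Let $P_j$ count those tuples in which $\bn_{j+1},\dots,\bn_N$ contain no $0$. Then $P_N=G\nls$.

\emph{Step 1: passing from $P_j$ to $P_{j+1}$.} Let $\tau_j$ exchange $z_j$ and $z_{j+1}$, and consider the Demazure operator
\[\pi_jf=\frac{z_jf-z_{j+1}\,\tau_jf}{z_j-z_{j+1}}.\]
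It commutes with multiplication by $\tau_j$-invariant polynomials, and it satisfies $\pi_j1=1$ and $\pi_jz_{j+1}=0$. Fix all the words other than $\bn_j$ and $\bn_{j+1}$, and put $\mathbf u=\bn_1\cdots\bn_{j-1}$ and $\mathbf v=\bn_{j+2}\cdots\bn_N$. By Lemma \ref{lem:closed}, the sets
\[\{\cn:\mathbf u\cn\mathbf v\in\D\}\qquad\text{and}\qquad\{\cn:\mathbf u\cn0\mathbf v\in\D\}\]
are unions of equivalence classes. Apply \eqref{eq:rsk} to each of them in the two variables $z_j,z_{j+1}$, and sum over the fixed words, subject to $\mathbf v$ containing no $0$. The first set shows that $P_{j+1}$ is $\tau_j$-invariant. The difference $P_{j+1}-P_j$ counts the tuples in which $\bn_{j+1}$ ends in $0$. So the second set shows that this difference is $z_{j+1}$ times a $\tau_j$-invariant polynomial. Therefore
\[\pi_jP_j=\pi_jP_{j+1}=P_{j+1}.\]

\emph{Step 2: computing $P_1$.} Suppose that $\cn=\bn_2\cdots\bn_N$ has no $0$. Every nonempty descent word contains a $0$, so $\bn_1\cn$ can have a $\lambda$-coloring only if $\bn_1=\bn\,0^{\lambda_1}$ for some $\bn$. The zeros of $\bn_1\cn$ are consecutive, so we may permute their colors and assume that the last $\lambda_1$ of them carry one of each color. Applying Lemma \ref{lem:rotate} to each color, we find that $\bn\,0^{\lambda_1}\cn$ has a $\lambda$-coloring if and only if $\cn^-\bn$ has a $\hat\lambda$-coloring.

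The letters of $\bn_1\cn$ are all less than $s$ if and only if $\bn=(s-1)^i\,\tilde\bn$ for some $i\ge0$, with all letters of $\cn^-\tilde\bn$ less than $s-1$. A descent word of length at most $s-1$ cannot contain $s-1$, so the $i$ copies of $s-1$ are uncolored in any $\hat\lambda$-coloring of $\cn^-\bn$. Thus, for each $i$, the map
\[\big((s-1)^i\,\tilde\bn\,0^{\lambda_1},\ \bn_2,\dots,\bn_N\big)\longmapsto\big(\bn_2^-,\dots,\bn_N^-,\ \tilde\bn\big)\]
is a bijection onto the tuples counted by $G_{n-\lambda_1-i,\hat\lambda,s-1}$. Since that polynomial is symmetric, we get
\[P_1=\sum_{m=\lambda_1}^nz_1^m\,G_{n-m,\hat\lambda,s-1}.\]

Finally, apply $\pi_{N-1}\cdots\pi_1$ to both sides. The left side becomes $P_N$ by Step 1. On the right, the operators commute with the symmetric factors, and
\[\pi_j\,h_m(z_1,\dots,z_j)=h_m(z_1,\dots,z_{j+1}).\]
This gives \eqref{eq:recursion}.
\end{proof}

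Combining the last two propositions yields the relations among symmetrized monomials that we were after.

\begin{prop}\label{prop:parabolic}
For every $\gamma$, the $m^\gamma_\an$ with $\an\in\D^\gamma$ are a $\Z$-basis of $R^{\Sym_\gamma}$. For every $\gamma$-sorted word $\bn$, the expansion of $m^\gamma_\bn$ in this basis involves only words $\an\le\bn$.
\end{prop}

\begin{proof}
Since $m^\gamma_\bn$ has leading term $\xn^\bn$, Proposition \ref{prop:functional} shows that $\xi_\an(m^\gamma_\bn)$ is $1$ for $\bn=\an$ and $0$ for $\bn<\an$. So the map
\[(\xi_\an)_{\an\in\D^\gamma}:R^{\Sym_\gamma}\longrightarrow\Z^{\D^\gamma}\]
sends the proposed basis to a basis. The source is free of rank $|\D^\gamma|$, by Theorem \ref{thm:griffin} and Proposition \ref{prop:count}, so the map is an isomorphism. If $\an$ is the largest word appearing in the expansion of $m^\gamma_\bn$, then its coefficient is $\xi_\an(m^\gamma_\bn)$. This is nonzero, so $\an\le\bn$.
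\end{proof}

The case $\gamma=(1^n)$ recovers the descent bases of \cite{CC,CH}, now over $\Z$. The antisymmetric version follows as well.

\begin{cor}
Let $N_\gamma=\sum_{\sigma\in\Sym_\gamma}\sgn(\sigma)\sigma$. The elements $N_\gamma\xn^\an$, where $\an\in\D$ strictly increases on each segment of $\gamma$, are a $\Z$-basis of $N_\gamma R$.
\end{cor}

\begin{proof}
Each $N_\gamma\xn^\bn$ is either zero or equal to $\pm N_\gamma\xn^\cn$, where $\cn\le\bn$ strictly increases on each segment. If $\cn\notin\D$, then $\xn^\cn$ is a combination of smaller monomials in $R$. So the given elements span, by induction. Their number is $\sum_\nu c_\nu K_{\nu'\gamma}$, which is the rank of $N_\gamma R$ by Proposition \ref{prop:count}.
\end{proof}

\subsection{Proof of the spanning property}

The remaining ingredient is a Garnir relation. The point is that it lowers words in the same order as Proposition \ref{prop:parabolic} does.

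\begin{lem}\label{lem:garnir}
Let $U$ be a row-sorted filling of shape $\nu$ that is not semistandard. Then, modulo $\Z[\xn]_{>\nu}$, the polynomial $m^U$ is an integer combination of the $m^V$, where $V$ is row-sorted of shape $\nu$ and $w(V)<w(U)$.
\end{lem}

\begin{proof}
Identify each cell with its entry in $T_\nu$, so that monomials correspond to fillings. Choose $i,j$ with $U(i,j)\ge U(i+1,j)$, and put $v=U(i+1,j)$. Let $A$ be the set of cells in row $i$ with entry $\ge v$, and $B$ the set of cells in row $i+1$ with entry $\le v$. Then $|A|+|B|>\nu_i$. Let $A'$ and $B'$ be the rest of rows $i$ and $i+1$ respectively.

Let $Y$ be the Young subgroup whose blocks are $A\cup B$, $A'$, $B'$ and the other rows. Let $g_0$ be the sum of the distinct monomials in the $Y$-orbit of $\xn^{w(U)}$, and put
\[g=\sum_{\sigma\in\Sym_\nu/(\Sym_\nu\cap Y)}\sigma g_0.\]
By $(*)$, the polynomial $g_0$ lies in $\Z[\xn]_{>\nu}$, and hence so does $g$. Moreover $g$ is $\Sym_\nu$-invariant, so it is a combination of polynomials $m^V$.

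Each $V$ that occurs is obtained from $U$ by rearranging the entries in $A\cup B$ and then sorting the rows. So $V$ has the same entries as $U$, and agrees with $U$ outside rows $i$ and $i+1$. In $U$, the cells of $A$ hold the $|A|$ largest entries of $A\cup B$. Hence row $i$ of $V$ is entrywise at most row $i$ of $U$, and either $V=U$ or $w(V)<w(U)$.

It remains to find the coefficient of $m^U$. If $\xn^{w(U)}$ occurs in $\sigma g_0$, then the filling $\sigma^{-1}U$ has entries less than $v$ on $A'$ and greater than $v$ on $B'$. As $\sigma$ preserves the rows, it must then preserve $A'$ and $B'$, so $\sigma\in Y$. Only the trivial coset contributes, and the coefficient is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\nu$, and let $L\subset R$ be the sum of $R_{>\nu}$ and the $\Z$-span of the $g^U$ with $U\in\Tab$ of shape $\nu$. We show by induction on $w(V)$ that $m^V\in L$ for every row-sorted filling $V$ of shape $\nu$. There are three cases.
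\begin{itemize}
\item If $w(V)\notin\D$, then in $R$ the element $m^V$ is a combination of earlier ones, by Proposition \ref{prop:parabolic}.
\item If $V$ is not semistandard, the same is true modulo $R_{>\nu}$, by Lemma \ref{lem:garnir}.
\item Otherwise $V\in\Tab$. Then $m^V-g^V$ is $\Sym_\nu$-invariant and has only monomials smaller than $\xn^{w(V)}$, so it is a combination of earlier ones.
\end{itemize}
The $m^V$ span $R^{\Sym_\nu}$ by Proposition \ref{prop:parabolic}, so $R^{\Sym_\nu}\subset L$. Now $R_{\ge\nu}$ is generated as an $\Sym_n$-module by $R^{\Sym_\nu}$ and $R_{>\nu}$. Also, $\theta_U$ sends $(M^\nu)_{>\nu}$ into $R_{>\nu}$. Hence the $\theta_U$ induce a surjection
\begin{equation}\label{eq:layer}
(\overline M^\nu)^{\oplus c_\nu}\longrightarrow R_{\ge\nu}/R_{>\nu}.
\end{equation}

By Lemma \ref{lem:dual} and downward induction on $\nu$, the $g_T^U$ with $T$ standard of shape $\ge\nu$ span $R_{\ge\nu}$. Taking $\nu=(1^n)$, we see that the $g_T^U$ span $R$. By Proposition \ref{prop:count} we have $c_\nu=\langle H\nls,s_\nu\rangle$, so their number $\sum_\nu c_\nu K_{\nu,1^n}$ is the rank of $R$. They are therefore a basis. It follows that \eqref{eq:layer} carries a basis to a basis, which proves part 1.

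For part 2, the element $f_T^U=\theta_U(v_T)$ lies in $R_{\ge\nu}$. Under \eqref{eq:layer}, its class corresponds to $v_T$ in the summand indexed by $U$. So the transition matrix is block triangular, with one diagonal block for each $U$. That block has determinant $d_\nu$ by Lemma \ref{lem:dual}. Since $d_\nu\ne0$, the $f_T^U$ are a basis over $\Q$. For fixed $U$ they are the image of the standard basis of $\Sp^\nu$ under an injective homomorphism, so this is a higher Specht basis.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Theorem \ref{thm:main} with $g^U=m^U$, and use Lemma \ref{lem:dual} to identify $\overline M^\nu$. A square matrix over $K$ is invertible exactly when its determinant is a unit.
\end{proof}

\subsection{Proof of the Chou--Hanada conjecture}

It remains to match \eqref{eq:CH} with an admissible family. Catabolizability enters only through the following result of Hanada.

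\begin{thm}[{\cite[Theorem A]{Han}}]\label{thm:hanada}
Let $\lambda\vdash k$. Then $\D_{k,\lambda,s}$ is the set of reversed cocharge words of those permutations in $\Sym_k$ whose insertion tableau $S$ satisfies $\ctype(S)\trianglerighteq\lambda$.
\end{thm}

A permutation is the standardization of its cocharge word. So this says in particular that $\Tab_{k,\lambda,s}=\{\cc(S):\ctype(S)\trianglerighteq\lambda\}$. The next lemma gives the corresponding description for $n\ge k$, which agrees with the parametrization of $\D$ in \cite{CH}.

\begin{lem}\label{lem:index}
The tableau $U(S,\ii)$ lies in $\Tab\nls$ if and only if $\ctype(S|_k)\trianglerighteq\lambda$, $i_j=0$ for all $j>n-k$, and $\des(S)+\sum_ji_j<s$.
\end{lem}

\begin{proof}
We first show that if a word $\an$ has a $\lambda$-coloring, then it has one using the $k$ lowest positions. A letter $i$ is less than $1$ higher than a letter $i-1$ exactly when it stands to its right. It follows that $\an|_A$ is a descent word if and only if the set consisting of $0$ and the heights of $A$ has all consecutive gaps less than $1$. This property survives if the highest position of $A$ is replaced by any lower position outside $A$. So in a coloring of minimal total height, no uncolored position is lower than a colored one.

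Now let $\an=w(U)$ for $U=U(S,\ii)$. The order of the cells by height is the order given by $S$. Thus $U\in\Tab\nls$ if and only if its entries are less than $s$ and its restriction to the cells of $S|_k$ lies in $\Tab_{k,\lambda,s}$. The largest entry of $U$ is $\des(S)+\sum_ji_j$. The restriction has standardization $S|_k$, and it equals $\cc(S|_k)$ exactly when $i_j=0$ for all $j>n-k$. The lemma now follows from Theorem \ref{thm:hanada}.
\end{proof}

\begin{proof}[Proof of Theorem A]
For $U=U(S,\ii)\in\Tab$, put
\[g^U=m^{\cc(S)}\,e_1^{i_1}\cdots e_{n-k}^{i_{n-k}}.\]
This is homogeneous and invariant under $\Sym_{\sh(U)}$. By Lemma \ref{lem:ej}, its leading term is the monomial with exponent
\[\phi_1^{i_1}\cdots\phi_{n-k}^{i_{n-k}}\big(w(\cc(S))\big)=w(U).\]
So the family is admissible. Since the $e_j$ are symmetric, we have
\[F_T^S\,e_1^{i_1}\cdots e_{n-k}^{i_{n-k}}=r_S\,f_T^U,\]
where $r_S$ is the order of the stabilizer of $\xn_T^{\cc(S)}$ in $\Row(T)$, which does not depend on $T$. By Lemma \ref{lem:index}, the polynomials on the left are exactly the elements of $\mathcal C\nls$. The theorem follows from part 2 of Theorem \ref{thm:main}.
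\end{proof}

\begin{rem}
Each $r_S$ divides $n!$, so $\mathcal C\nls$ is a basis over every commutative ring in which $n!$ is a unit. Moreover, the generators $x_p^s$ have no effect in degrees below $s$. Letting $s$ grow, Theorem \ref{thm:main} therefore holds degree by degree for Griffin's rank variety rings $R_{n,\lambda}$, which are defined by omitting those generators.
\end{rem}

\end{document}
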